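\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,dsfont,mathrsfs,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\cst}{\ensuremath{\mathrm{C}^*}}
\newcommand{\tens}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\I}{\mathds{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
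\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\bh}{\boldsymbol{h}}
\DeclareMathOperator{\C}{C}
\DeclareMathOperator{\Mat}{\mathsf{Mat}}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}

\title[Braided compact quantum groups]{Braided compact quantum groups -- the antipode and the braided flip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the structure theory of the braided quantum group $\SU_q(2)$, due to Krajczok and So{\l}tan, to every braided compact quantum group over an arbitrary compact quantum group. In particular we find the polar decomposition of the antipode and identify its residual factor as a square root of a unitary twist. Over a compact abelian group with a symmetric bicharacter the unitary antipode is a $*$-anti-automorphism. Without symmetry this fails: we construct a braided compact quantum group whose reduced \cst-algebra is not isomorphic to its opposite. We also compute the completely bounded norm of the braided flip for all unital \cst-algebras with an action of a compact abelian group. For $\SU_q(2)$ both the norm and the completely bounded norm equal the square root of the order of $(q/\overline{q})^2$.
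\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Braided compact quantum groups were introduced by Meyer, Roy and Woronowicz in \cite{MRW2}. Such an object is a unital \cst-algebra $A$ with an action of an auxiliary quantum group and a comultiplication with values in a braided tensor product $A\boxtimes A$. The basic example is $\SU_q(2)$ for complex $q$ with $0<|q|<1$ (\cite{KMRW}). It is braided over the circle, with parameter $\zeta=q/\overline{q}$. Many further examples are now known (\cite{MR,BJR,ABRR,HN}).

In \cite{KS} Krajczok and So{\l}tan worked out the structure of $\SU_q(2)$, using its generators and the representation theory of $\mathrm{U}_q(2)$. They studied its Haar measure and its braided Hopf algebra, and decomposed the antipode as
\begin{equation}\label{eq-KS}
S=R\circ\tau_{-\ii/2}\circ\vartheta^{-1}.
\end{equation}
Here $R$ is a $*$-anti-automorphism, $\tau$ is the scaling group and $\vartheta(a)=\zeta^{\deg(a)^2/2}a$ is the \emph{residual mapping}. They also showed that the braided flip $\chi^\boxtimes$ is completely bounded exactly when $\zeta$ is a root of unity, with $\|\chi^\boxtimes\|_\cb\le d^2$ if $\zeta$ has order $d$. We improve on these results in three ways.

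First, we treat \emph{all} braided compact quantum groups over (the Drinfeld double of) an \emph{arbitrary} compact quantum group $\GG$. Each has a Haar measure, a dense braided Hopf $*$-algebra and an equivariant scaling group. Theorem \ref{thm-polar} gives the polar decomposition of the antipode and explains the residual mapping. We have $S^2=\tau_{-\ii}\theta^{-1}$, where the twist $\theta$ is a unitary operator measuring the failure of two canonical conjugations to commute, and $\vartheta$ is a square root of $\theta$.

Next we ask when $R$ is a $*$-anti-automorphism. This is so for every braided compact quantum group over a compact abelian group with a symmetric bicharacter, in particular over the circle with any $\zeta$ (Theorem \ref{thm-R}). In that case we also obtain a formula for $\Delta_A\circ R$, replacing the one shown to fail in \cite{KS}. Symmetry cannot be dropped: over $(\ZZ/3)^2$ there is a braided compact quantum group whose reduced \cst-algebra has no $*$-anti-automorphism at all (Theorem \ref{thm-noR}).

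Finally, Theorem \ref{thm-flip} gives the exact value of $\|\chi^\boxtimes\|_\cb$ for any two unital \cst-algebras with an action of a compact abelian group. For $\SU_q(2)$ we get (Corollary \ref{cor-SU})
\[
\|\chi^\boxtimes\|=\|\chi^\boxtimes\|_\cb=\sqrt{\ord(\zeta^2)}.
\]
Thus the bound $d^2$ is replaced by the exact value, which is $\sqrt{d}$ for odd $d$ and $\sqrt{d/2}$ for even $d$. If $\zeta$ is not a root of unity, the flip is not even bounded. The proofs of Theorems \ref{thm-noR} and \ref{thm-flip} occupy the two appendices.

Several ingredients are not new. The algebra rests on Radford's theorem \cite{Rad}. Braided Hopf $*$-algebras and their unitary representations are discussed in \cite{HN}, quantum groups with projection in \cite{KaS}, and the Haar measure over the circle in a preprint version of \cite{KMRW} (see \cite[Section 3.1]{KS}). We include the short proofs needed in our generality. The relation between the squares of the braided and the bosonized antipode is known in Hopf algebra theory (cf.~\cite{AS}), and the use of a square root of the twist goes back to Drinfeld \cite{Dr}. Topological obstructions to an isomorphism with the opposite algebra were used by Phillips \cite{Ph}. Work of De Commer and Krajczok on braided locally compact quantum groups is referred to in \cite{Kr}; we have not seen it and cannot compare it with ours. Non-compact $\GG$ is not treated here.

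\subsection{Notational conventions}\label{sect-notation}

Tensor products of \cst-algebras are minimal, actions are left and injective, and we use sumless Sweedler notation. A map on a Hopf algebra is applied to a matrix entrywise.

We use the following facts from \cite[Chapter 1]{NT}. Let $(B,\Delta_B)$ be a compact quantum group. The matrix elements of its finite-dimensional unitary representations span a dense Hopf $*$-algebra $\cB$, on which the Haar state $\bh_B$ is faithful. For an irreducible unitary representation $v$ there is a unique positive invertible matrix $\varrho_v$ with $S_B^2(v)=\varrho_vv\varrho_v^{-1}$ and $\operatorname{Tr}\varrho_v=\operatorname{Tr}\varrho_v^{-1}$. The Woronowicz characters are given by $f_z(v)=\varrho_v^z$ for $z\in\CC$. They satisfy $f_z*f_w=f_{z+w}$, and $f_{\ii t}$ is a $*$-character for real $t$. For functionals $\omega,\omega'$ on $\cB$ write
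\[
[\omega,\omega'](b)=\omega(b_{(1)})\,b_{(2)}\,\omega'(b_{(3)}).
\]
The modular and scaling groups are $\sigma^B_z=[f_{\ii z},f_{\ii z}]$ and $\tau^B_z=[f_{\ii z},f_{-\ii z}]$. We have $\bh_B(bb')=\bh_B(b'\sigma^B_{-\ii}(b))$ and $S_B^2=\tau^B_{-\ii}$. The map $R_B=S_B\tau^B_{\ii/2}$ is a $*$-anti-automorphism preserving $\bh_B$.

\section{Braided compact quantum groups}

\subsection{Definition}

Fix a compact quantum group $\GG$ with reduced \cst-algebra $\C(\GG)$, Haar state $\bh_\GG$ and Hopf $*$-algebra $\cH=\Pol(\GG)$ with antipode $S_\GG$. A \emph{Yetter-Drinfeld \cst-algebra} is a \cst-algebra with an action of the Drinfeld double of $\GG$, that is, with compatible actions of $\GG$ and $\widehat{\GG}$. These algebras form a monoidal category under the braided tensor product $\boxtimes$ (\cite{MRW1,MRW2}).

\begin{definition}[{\cite[Definition 6.1]{MRW2}}]
A \emph{braided compact quantum group over $\GG$} is a unital Yetter-Drinfeld \cst-algebra $A$ with an equivariant, coassociative, unital $*$-homomorphism $\Delta_A\colon A\to A\boxtimes A$ such that $\Delta_A(A)\iota_1(A)$ and $\Delta_A(A)\iota_2(A)$ span dense subspaces of $A\boxtimes A$.
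\end{definition}

We fix such a pair $(A,\Delta_A)$ and denote the action of $\GG$ by $\rho\colon A\to\C(\GG)\tens A$.

\subsection{Bosonization}

Put $B=A\boxtimes\C(\GG)$. This algebra contains $A$ and $\C(\GG)$, and is the closed span of the products $ax$ with $a\in A$, $x\in\C(\GG)$. We need the following results of \cite[Section 6]{MRW2}, in the left conventions of \cite[Appendices A.1, A.2]{KS}. The first two are \cite[Proposition 6.3]{MRW2} for the pairs $(A,\CC)$ and $(A,A)$.
\begin{itemize}
\item There is a $*$-homomorphism $\delta\colon B\to B\tens\C(\GG)$ with $\delta(a)=a\tens\I$ for $a\in A$ and $\delta(x)=\Delta_\GG(x)$ for $x\in\C(\GG)$.
\item $A\boxtimes A$ embeds in $B\tens A$ so that $\iota_1(a)=a\tens\I$ and $\iota_2(a)=\rho(a)$. We treat this embedding as an inclusion.
\item There is a $*$-homomorphism $\Delta_B\colon B\to B\tens B$ extending $\Delta_A$ and $\Delta_\GG$, and $(B,\Delta_B)$ is a compact quantum group.
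\end{itemize}
The notation of Section \ref{sect-notation} will refer to this quantum group. Clearly $\cH$ is a Hopf $*$-subalgebra of $\cB$. We set $\cA=A\cap\cB$.

\begin{proposition}\label{prop-Hopf}
There is a Hopf $*$-algebra map $\pi\colon\cB\to\cH$ such that $\pi|_\cH=\id$ and $\delta=(\id\tens\pi)\Delta_B$ on $\cB$. The $*$-algebra $\cA$ is dense in $A$, and multiplication $\cA\tens\cH\to\cB$ is bijective. Moreover $\cA$ is a Hopf algebra in the category of Yetter-Drinfeld modules over $\cH$. Its comultiplication is $\Delta_A$, its counit is that of $\cB$, and its coaction, action and antipode are
\begin{equation}\label{eq-Radford}
\begin{gathered}
\rho(a)=a_{(-1)}\tens a_{(0)}=\pi(a_{(1)})\tens a_{(2)},\qquad
x\triangleright a=x_{(1)}aS_\GG(x_{(2)}),\\
S(a)=a_{(-1)}S_B(a_{(0)}).
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
Since $\Delta_B(A)\subseteq B\tens A$, a check on $A$ and on $\C(\GG)$ gives
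\[
(\Delta_B\tens\id)\delta=(\id\tens\delta)\Delta_B,\qquad(\delta\tens\id)\delta=(\id\tens\Delta_\GG)\delta.
\]
Let $v\in\Mat_n\tens B$ be a unitary representation and put $X=v_{12}^*(\id\tens\delta)(v)$. The first identity gives $(\id\tens\Delta_B\tens\id)X=X_{134}$. Applying $\bh_B$ to the second leg shows that $X=U_{13}$ for a unitary $U\in\Mat_n\tens\C(\GG)$. By the second identity $U$ is a representation of $\GG$. Hence $\delta(\cB)\subseteq\cB\tens\cH$, and $\pi=(\eps\tens\id)\delta$, which maps $v$ to $U$, has the required properties.

The contraction $\sE=(\id\tens\bh_\GG)\delta$ satisfies $\sE(ax)=\bh_\GG(x)a$. So it projects $B$ onto $A$, and it preserves $\cB$. It follows that $\cA=\sE(\cB)$ is dense in $A$ and that $\cA=\{b\in\cB\,|\,\delta(b)=b\tens\I\}$.

By Radford's theorem (\cite[Theorem 3]{Rad}, see also \cite{HS}), multiplication $\cA\tens\cH\to\cB$ is bijective and $\cA$ is a braided Hopf algebra. Its coaction is $(\pi\tens\id)\Delta_B$, its action and antipode are as in \eqref{eq-Radford}, and its comultiplication $a\mapsto a^{(1)}\tens a^{(2)}$ is determined by $\Delta_B(a)=a^{(1)}(a^{(2)})_{(-1)}\tens(a^{(2)})_{(0)}$.

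It remains to compare this with $\rho$ and $\Delta_A$. The maps $\delta\tens\id$ and $\id\tens\rho$ agree on $\iota_1(A)$ and on $\iota_2(A)$, hence on $\Delta_B(a)$ for $a\in\cA$. Applying $\eps$ to the first leg gives $\rho(a)=\pi(a_{(1)})\tens a_{(2)}$. Therefore $\Delta_A(a)=\iota_1(a^{(1)})\iota_2(a^{(2)})$. Finally, the map $a\tens b\mapsto\iota_1(a)\iota_2(b)=ab_{(-1)}\tens b_{(0)}$ is injective on $\cA\tens\cA$, because $\cB\simeq\cA\tens\cH$ and we may apply the counit to $\cH$.
\end{proof}

As in any braided Hopf algebra, $S$ is a Yetter-Drinfeld morphism. With the braiding $c(a\tens b)=a_{(-1)}\triangleright b\tens a_{(0)}$ it satisfies (\cite[Proposition 3.2.12]{HS})
\begin{equation}\label{eq-anti}
S(ab)=\bigl(a_{(-1)}\triangleright S(b)\bigr)S(a_{(0)}),\qquad\Delta_A S=(S\tens S)\,c\,\Delta_A.
\end{equation}

\subsection{Abelian groups}\label{sect-abelian}

Let $T$ be a compact abelian group with dual $\Gamma$, written additively, and let $\beta\colon\Gamma\times\Gamma\to\TT$ be a bicharacter. For a unital $T$-\cst-algebra $\sX$ let $\sX_m$ be the subspace of elements of degree $m\in\Gamma$. Write $\bz^n\in\Pol(T)$ for the character $n$. The formula $\bz^n\triangleright a=\overline{\beta(m,n)}a$ for $a\in\sX_m$ makes $\sX$ a Yetter-Drinfeld algebra over $T$. If $A$ is of this kind, we say that it is braided \emph{over $(T,\beta)$}. For $\SU_q(2)$ we have $T=\TT$ and $\beta(m,n)=\zeta^{mn}$.

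In this setting $\boxtimes$ has the following model (cf.~\cite[Section 6]{MRW1}, \cite[Appendix A.1]{KS}). Let $\cT_\beta$ be the universal \cst-algebra generated by two unitary representations $U,V$ of $\Gamma$ with $U_mV_n=\beta(m,n)V_nU_m$. Then $\sX\boxtimes\sY\subseteq\cT_\beta\tens\sX\tens\sY$ is generated by $\iota_1(a)=U_m\tens a\tens\I$ and $\iota_2(b)=V_n\tens\I\tens b$ for $a\in\sX_m$, $b\in\sY_n$. Thus
\[
\iota_1(a)\iota_2(b)=\beta(m,n)\iota_2(b)\iota_1(a).
\]
The group $T\times T$ acts on $\sX\boxtimes\sY$ with fixed point algebra $\sX_0\tens\sY_0$, and we denote by $\sE_0$ the faithful conditional expectation onto it. Let $\sX\boxtimes_{\mathrm{alg}}\sY$ be the span of all $\iota_1(\sX_m)\iota_2(\sY_n)$.

\begin{lemma}\label{lem-norm}
There is only one \cst-norm on $\sX\boxtimes_{\mathrm{alg}}\sY$ which is $T\times T$-invariant and restricts to the minimal norm on the algebraic tensor product of $\sX_0$ and $\sY_0$.
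\end{lemma}

\begin{proof}
For such a norm, averaging over $T\times T$ is faithful on the completion. Hence $\|x\|^2$ is the supremum of $\|\sE_0(y^*x^*xy)\|$ over $y\in\sX\boxtimes_{\mathrm{alg}}\sY$ with $\|\sE_0(y^*y)\|\le1$.
\end{proof}

\section{Structure theory}

Until Section \ref{sect-R} the compact quantum group $\GG$ is arbitrary.

\subsection{The Haar measure}

Let $\bh$ be the restriction of $\bh_B$ to $A$.

\begin{proposition}\label{prop-Haar}
The state $\bh$ is faithful on $\cA$ and invariant under $\rho$ and $\triangleright$. There are u.c.p.~maps $\id\boxtimes\bh$ and $\bh\boxtimes\id$ from $A\boxtimes A$ to $A$ which send $\iota_1(a)\iota_2(b)$ to $\bh(b)a$ and $\bh(a)b$ respectively, and
\[
(\id\boxtimes\bh)\Delta_A(a)=\bh(a)\I=(\bh\boxtimes\id)\Delta_A(a),\qquad a\in A.
\]
Moreover $\bh$ is the only state $\omega$ on $A$ with $(\id\tens\omega)\Delta_A(a)=\omega(a)\I$ for all $a\in A$.
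\end{proposition}

\begin{proof}
Faithfulness is inherited from $\bh_B$. Invariance of $\bh_B$ gives $(\id\tens\bh)\rho(a)=\bh(a)\I$ by \eqref{eq-Radford}. It also gives $\bh_B\sE=\bh_B$, so $\bh_B(ay)=\bh(a)\bh_\GG(y)$ for $a\in\cA$ and $y\in\cH$. Since $\sigma^B_{-\ii}$ preserves $\cH$, we obtain
\begin{equation}\label{eq-xay}
\bh_B(xay)=\bh_B\bigl(ay\sigma^B_{-\ii}(x)\bigr)=\bh(a)\bh_\GG(xy),\qquad x,y\in\cH.
\end{equation}
In particular $\bh(x\triangleright a)=\eps(x)\bh(a)$.

The map $\id\boxtimes\bh$ is the restriction of $\id\tens\bh$, so left invariance follows from that of $\bh_B$. For uniqueness, apply $\bh_B$ to the equation for $\omega$. This gives $\bh(a)=\omega(a)$.

By \eqref{eq-xay}, compressing the GNS representation of $\bh_B$ to the closure of $\cH$ gives a u.c.p.~map $\sE_\GG\colon B\to\C(\GG)$ with $\sE_\GG(ax)=\bh(a)x$. Then $(\sE_\GG\tens\id)(\iota_1(a)\iota_2(b))=\bh(a)\rho(b)$, so we can put $\bh\boxtimes\id=\rho^{-1}(\sE_\GG\tens\id)$. On $\cB$ the map $\sE_\GG$ is the orthogonal projection onto $\cH$. It therefore fixes the matrix elements of representations of $\GG$ and annihilates those of all other irreducible representations. Hence $(\sE_\GG\tens\id)\Delta_B=\Delta_B\sE_\GG$. Evaluating this on $a\in\cA$ proves right invariance.
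\end{proof}

Let $L^2$ be the completion of $\cA$ for the scalar product $\bh(a^*b)$. Let $A_{\mathrm r}$ and $M$ be the \cst-algebra and the von Neumann algebra generated by $\cA$ on $L^2$.

\subsection{Representation theory}

For a matrix $u$ over $B$ put $u^{[1]}=(u_{ij}\tens\I)$ and $u^{[2]}=(\I\tens u_{ij})$. As in \cite[Section 3.5]{KS}, a \emph{finite-dimensional unitary representation} of $(A,\Delta_A)$ consists of a unitary representation $U\in\Mat_n(\cH)$ of $\GG$ and a unitary $u\in\Mat_n(A)$ such that
\[
\rho(u)=U^{[1]}u^{[2]}U^{[1]*},\qquad\Delta_A(u)=\iota_1(u)\iota_2(u).
\]

\begin{proposition}
The algebra $\cA$ is spanned by the matrix elements $u_{ij}$ of such representations, and $S(u_{ij})=u_{ji}^*$.
\end{proposition}

\begin{proof}
The two conditions give $\Delta_B(u)=u^{[1]}U^{[1]}u^{[2]}U^{[1]*}$. Hence $v=uU$ is a unitary representation of $(B,\Delta_B)$, and $u=vU^*$ has entries in $A\cap\cB$. The antipode axiom then yields $S(u)u=\I$.

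Conversely, let $v$ be a unitary representation of $(B,\Delta_B)$, and put $U=\pi(v)$ and $u=vU^*$. Then $\delta(u)=u^{[1]}$, $\pi(u)=\I$ and $\Delta_B(u)=u^{[1]}U^{[1]}u^{[2]}U^{[1]*}$. Applying $\pi\tens\id$ to the last equation shows that $(U,u)$ is a representation. The map $b\mapsto b_{(1)}S_\GG\pi(b_{(2)})$ fixes $\cA$ pointwise and sends $v_{ij}$ to $u_{ij}$, so these elements span $\cA$.
\end{proof}

\subsection{The scaling group}

If $\GG$ is not of Kac type, the groups $\tau^B$ and $\sigma^B$ act non-trivially on $\cH$. We correct them to obtain equivariant maps.

An irreducible representation of $\GG$ remains irreducible for $(B,\Delta_B)$, so $f_z|_\cH$ are the Woronowicz characters of $\GG$. Put $k_z=f_z\circ\pi$. The map $S_B^2$ is diagonalizable with positive eigenvalues, and $\tau^B_t=(S_B^2)^{\ii t}$. Since $\pi$ commutes with $S_B^2$, it commutes with $\tau^B$. Thus $k_w\circ\tau^B_t=k_w$, which means that $k_w$ commutes with all $f_z$ under convolution. Consequently
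\[
g_z=f_z*k_{-z}
\]
is a convolution group of characters with $g_z|_\cH=\eps$, and $g_{\ii t}$ is a $*$-character for real $t$. Define commuting algebra automorphisms of $\cB$ by
\[
\tau_z=[g_{\ii z},g_{-\ii z}],\qquad\sigma_z=[g_{\ii z},g_{\ii z}],\qquad Q_z=[k_z,\eps].
\]
They preserve $\bh_B$, and we have $*\,\tau_z=\tau_{\overline z}\,*$ and $*\,\sigma_z=\sigma_{\overline z}\,*$.

\begin{proposition}\label{prop-tau}
The maps $\tau_z$ and $\sigma_z$ restrict to Yetter-Drinfeld automorphisms of $\cA$. On $\cA$ we have $Q_z(a)=f_z(a_{(-1)})a_{(0)}$ and
\begin{gather}
\tau^B_z=\tau_zQ_{\ii z},\qquad\sigma^B_z=\sigma_zQ_{\ii z},\qquad S\tau_z=\tau_zS,\qquad S\sigma_z=\sigma_{-z}S,\label{eq-tau1}\\
\begin{aligned}
\Delta_A\tau_z&=(\tau_z\boxtimes\tau_z)\Delta_A=(\sigma_z\boxtimes\sigma_{-z})\Delta_A,\\
\Delta_A\sigma_z&=(\tau_z\boxtimes\sigma_z)\Delta_A=(\sigma_z\boxtimes\tau_{-z})\Delta_A.
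\end{aligned}\label{eq-tau2}
\end{gather}
The groups $(\tau_t)_{t\in\RR}$ and $(\sigma_t)_{t\in\RR}$ extend to $A_{\mathrm r}$ and to $M$. The state $\bh$ is faithful on $M$, with modular group $\sigma_tQ_{\ii t}$. If $\GG$ is of Kac type then $Q_z=\id$.
\end{proposition}

\begin{proof}
The identities \eqref{eq-tau2} with $\Delta_B$ and $\tens$ in place of $\Delta_A$ and $\boxtimes$ are immediate from the definitions. Both $\tau_z$ and $\sigma_z$ are the identity on $\cH$, and
\[
\pi\tau_z=\pi\,[k_{-\ii z},k_{\ii z}]\,\tau^B_z=\tau^B_{-z}\,\pi\,\tau^B_z=\pi.
\]
It follows that both maps commute with $\delta$, with $(\pi\tens\id)\Delta_B$ and with $\triangleright$. So they are Yetter-Drinfeld automorphisms of $\cA$. Since they fix $\cH$, their tensor products restrict on $\iota_1(\cA)\iota_2(\cA)$ to their braided tensor products. This proves \eqref{eq-tau2}.

The first two identities in \eqref{eq-tau1} hold because $[\eps,k_z]$ is the identity on $\cA$. As $g_zS_B=g_{-z}$, we have $S_B\tau_z=\tau_zS_B$ and $S_B\sigma_z=\sigma_{-z}S_B$. Together with \eqref{eq-Radford} this gives the other two.

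A $*$-automorphism of $\cA$ preserving $\bh$ is unitarily implemented on $L^2$, so it extends to $A_{\mathrm r}$ and $M$. The state $\bh_B$ is faithful on the von Neumann algebra of $(B,\Delta_B)$. Hence $M$ can be identified with the weak closure of $\cA$ in that algebra. This closure is $\sigma^B$-invariant, so the modular group of $\bh$ is the restriction of $\sigma^B$.
\end{proof}

Note that $Q_z$ commutes with every $\rho$-equivariant map on $\cA$, in particular with $S$. We call $\tau$ the \emph{scaling group} of $(A,\Delta_A)$.

\subsection{The polar decomposition of the antipode}

\begin{definition}
The \emph{twist} is the map $\theta\colon\cA\to\cA$ given by
\[
\theta(a)=f_{-1}(a_{(-2)})\,S_\GG(a_{(-1)})\triangleright a_{(0)}.
\]
\end{definition}

It depends only on the Yetter-Drinfeld module $\cA$. Let $J$ be the modular conjugation of $\bh$, so that $Ja=\sigma^B_{\ii/2}(a)^*$ for $a\in\cA\subseteq L^2$. Let $P$ be the positive self-adjoint operator on $L^2$ with $P^{\ii t}a=\tau_tQ_{\ii t}(a)$.

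\begin{theorem}\label{thm-polar}
Let $(A,\Delta_A)$ be a braided compact quantum group over a compact quantum group $\GG$.
\begin{enumerate}
\item\label{p1} The antipode is bijective, $*\,S\,*\,S=\id$ and $\bh\circ S=\bh$.
\item\label{p2} The twist is a Yetter-Drinfeld automorphism commuting with $S$ and $\tau$, and
\[
S^2=\tau_{-\ii}\circ\theta^{-1}.
\]
\item\label{p3} The operator $a\mapsto S(a)^*$ on $L^2$ is closable. Its closure has polar decomposition $IP^{1/2}$, where $I$ is an antiunitary involution.
\item\label{p4} The twist extends to the unitary operator $(IJ)^2$.
\item\label{p5} Let $\vartheta=\theta^{1/2}$, defined by the principal branch of the square root. Then $\widehat{J}=I\vartheta$ is an antiunitary involution commuting with $J$, and the closure of $a\mapsto S(a)^*$ equals $\widehat{J}\vartheta^{-1}P^{1/2}$.
\item\label{p6} Suppose that $\cH$ acts locally finitely on $\cA$. Then $\vartheta(\cA)=\cA$, and
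\[
S=R\circ\tau_{-\ii/2}\circ\vartheta^{-1},
\]
where $R$ is a $*$-preserving Yetter-Drinfeld automorphism of the vector space $\cA$ with $R^2=\id$ and $\bh\circ R=\bh$.
\end{enumerate}
\end{theorem}

\begin{proof}
Define $\phi\colon\cA\to\cB$ by $\phi(a)=a_{(0)}S_\GG^{-1}(a_{(-1)})$. By \eqref{eq-Radford} we have $S=S_B\circ\phi$.

Ad \eqref{p1}. Since $*\,S_B\,*=S_B^{-1}$, we have $S(b^*)^*=S_B^{-1}(b_{(0)})b_{(-1)}$ for $b\in\cA$. For $b=S(a)$ the right-hand side is
\[
\phi(a_{(0)})a_{(-1)}=a_{(0)}S_\GG^{-1}(a_{(-1)})a_{(-2)}=a.
\]
So $*\,S\,*\,S=\id$. Conjugating by $*$ gives $S\,*\,S\,*=\id$, and hence $S$ is bijective. By \eqref{eq-xay} and invariance of $\bh$ under $\rho$, we have $\bh(S(a))=\bh_B(\phi(a))=\bh(a)$.

Ad \eqref{p2}. From \eqref{eq-Radford} we get $S_B(a)=S_\GG(a_{(-1)})S(a_{(0)})$. Using this twice, together with equivariance of $S$, we find
\[
S_B^2(a)=S_\GG(a_{(-1)})\,S^2(a_{(0)})\,S_\GG^2(a_{(-2)})=S^2\bigl(S_\GG(a_{(-1)})\triangleright a_{(0)}\bigr).
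\]
Replace $a$ by $Q_{-1}(a)$ and use $S_B^2=\tau^B_{-\ii}=\tau_{-\ii}Q_1$. This gives $\tau_{-\ii}=S^2\theta$. All the claims follow from $\theta=S^{-2}\tau_{-\ii}$.

Ad \eqref{p3}. We first show that $\phi$ is isometric for the $L^2$-norms. Each element of $\cA$ lies in a finite-dimensional subcomodule. Choose an orthonormal basis $(e_i)$ of such a subcomodule and write $\rho(e_i)=\sum_jv_{ij}^*\tens e_j$. Then $v$ is an invertible representation of $\GG$. Applying $(\id\tens\bh)\rho$ to $e_i^*e_k$ gives $vv^*=\I$, so $v$ is unitary. Thus $S_\GG^{-1}(v_{ij}^*)=S_\GG(v_{ij})^*=v_{ji}$ and $\phi(e_i)=\sum_je_jv_{ji}$. By \eqref{eq-xay},
\[
\bh_B\bigl(\phi(e_i)^*\phi(e_k)\bigr)=\sum_{j,l}\bh_B(v_{ji}^*e_j^*e_lv_{lk})=\sum_j\bh_\GG(v_{ji}^*v_{jk})=\delta_{ik}.
\]

Now put $Ia=S(\tau^B_{\ii/2}(a))^*$ for $a\in\cA$. As $\phi$ commutes with $\tau^B$, we have $Ia=R_B(\phi(a))^*$. The map $b\mapsto R_B(b)^*$ is isometric for $\bh_B$, so $I$ is isometric. Moreover
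\[
I^2=*\,S\,\tau^B_{\ii/2}\,*\,S\,\tau^B_{\ii/2}=*\,S\,*\,\tau^B_{-\ii/2}\,S\,\tau^B_{\ii/2}=\id.
\]
Hence $I$ extends to an antiunitary involution. The space $\cA$ is spanned by eigenvectors of $\tau^B$. It is therefore a core for $P^{1/2}$, which acts on it as $\tau^B_{-\ii/2}$. Since $S(a)^*=IP^{1/2}a$, the claim follows.

Ad \eqref{p4}. By \eqref{eq-tau1}, on $\cA$ we have
\[
JI=\sigma^B_{-\ii/2}\,S\,\tau^B_{\ii/2}=\sigma_{-\ii/2}Q_{1/2}\,S\,\tau_{\ii/2}Q_{-1/2}=\sigma_{-\ii/2}\,S\,\tau_{\ii/2}.
\]
Using $S\sigma_z=\sigma_{-z}S$ we obtain $(JI)^2=S^2\tau_{\ii}=\theta^{-1}$.

Ad \eqref{p5}. Point \eqref{p4} gives $I\theta I=J\theta J=\theta^*$. As $I$ and $J$ are antilinear, they commute with the spectral projections of $\theta$. Hence $I\vartheta I=J\vartheta J=\vartheta^*$. It follows that $\widehat{J}^2=\I$ and $(J\widehat{J})^2=(JI)^2\vartheta^2=\I$, so $J$ and $\widehat{J}$ commute.

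Ad \eqref{p6}. Each element of $\cA$ lies in a finite-dimensional Yetter-Drinfeld submodule, and $\theta$ preserves this submodule. Being unitary, $\theta$ is diagonalizable on $\cA$. So $\vartheta$ preserves $\cA$ and commutes with every linear map on $\cA$ commuting with $\theta$. It preserves $\bh$ because it is unitary and fixes $\I$. By \eqref{p1} and \eqref{p2} we have $*\,\theta\,*=\theta^{-1}$. Thus $*$ preserves the eigenspaces of $\theta$, and $*\,\vartheta\,*=\vartheta^{-1}$. The map $R=S\tau_{\ii/2}\vartheta$ now satisfies $R^2=\theta^{-1}\vartheta^2=\id$ and $*\,R\,*=S^{-1}\tau_{-\ii/2}\vartheta^{-1}=R^{-1}=R$.
\end{proof}

\subsection{The unitary antipode}\label{sect-R}

From now on $A$ is braided over $(T,\beta)$. Then $Q_z=\id$, and for $a\in\cA_m$, $b\in\cA_n$ we have
\begin{equation}\label{eq-abelian}
\theta(a)=\beta(m,m)a,\qquad c(a\tens b)=\overline{\beta(n,m)}\,b\tens a,\qquad S(ab)=\overline{\beta(n,m)}\,S(b)S(a).
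\end{equation}
To make $R$ anti-multiplicative we must choose the square root of $\theta$ more carefully. The following lemma is standard.

\begin{lemma}\label{lem-quadratic}
The bicharacter $\beta$ is symmetric if and only if there is a function $\vartheta\colon\Gamma\to\TT$ such that
\[
\vartheta(m+n)=\beta(m,n)\vartheta(m)\vartheta(n),\qquad\vartheta(-m)=\vartheta(m).
\]
Any such function satisfies $\vartheta(m)^2=\beta(m,m)$.
\end{lemma}

\begin{proof}
The first equation forces symmetry. Conversely, a symmetric $\beta$ defines an abelian extension of $\Gamma$ by $\TT$, which splits because $\TT$ is divisible. So the first equation has a solution $\vartheta_0$. The function $m\mapsto\vartheta_0(m)/\vartheta_0(-m)$ is a character which is trivial on elements of order two. It is therefore of the form $m\mapsto\psi(2m)$ for a character $\psi$ of $2\Gamma$. Extend $\psi$ to $\Gamma$ and put $\vartheta=\vartheta_0/\psi$. For the last claim take $n=-m$ and note that $\vartheta(0)=1$.
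\end{proof}

\begin{theorem}\label{thm-R}
Let $\beta$ be symmetric and let $(A,\Delta_A)$ be any braided compact quantum group over $(T,\beta)$. Take $\vartheta$ as in Lemma \ref{lem-quadratic} and let it act on $\cA_m$ as multiplication by $\vartheta(m)$. Then \eqref{eq-KS} holds with an equivariant, involutive $*$-anti-automorphism $R$ of $\cA$ which preserves $\bh$. This map extends to $*$-anti-automorphisms of $A_{\mathrm r}$ and $M$. Furthermore there is a $*$-anti-automorphism $R^{(2)}$ of $A_{\mathrm r}\boxtimes A_{\mathrm r}$ with $R^{(2)}(\iota_1(a)\iota_2(b))=\iota_1(R(b))\iota_2(R(a))$, and on $\cA$ we have
\[
\Delta_A\circ R=R^{(2)}\circ\Delta_A.
\]
\end{theorem}

\begin{proof}
Put $R=S\tau_{\ii/2}\vartheta$. By Lemma \ref{lem-quadratic} we have $\vartheta^2=\theta$, $*\,\vartheta\,*=\vartheta^{-1}$ and $\bh\circ\vartheta=\bh$. As in the proof of Theorem \ref{thm-polar}\eqref{p6}, it follows that $R$ is an equivariant $*$-preserving involution with $\bh\circ R=\bh$. For $a\in\cA_m$ and $b\in\cA_n$, equation \eqref{eq-abelian} gives
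\[
R(ab)=\frac{\vartheta(m+n)}{\beta(n,m)\vartheta(m)\vartheta(n)}R(b)R(a)=R(b)R(a).
\]
The extension to $A_{\mathrm r}$ and $M$ is obtained as in \cite{KS}: the map $a\mapsto R(a)^*$ extends to an antiunitary involution $\widehat{J}$ of $L^2$, and $R(a)=\widehat{J}a^*\widehat{J}$.

Since $\beta$ is symmetric, $\cT_\beta$ has a $*$-anti-automorphism exchanging $U_m$ and $V_m$. Its tensor product with $a\tens b\mapsto R(b)\tens R(a)$ restricts to $R^{(2)}$. Finally let $\iota_1(a')\iota_2(a'')$ be a term of $\Delta_A(a)$, with $a'$ and $a''$ of degrees $m$ and $n$. By \eqref{eq-anti} and \eqref{eq-tau2} its contribution to $\Delta_A(R(a))$ is
\[
\vartheta(m+n)\overline{\beta(n,m)}\,\iota_1\bigl(S\tau_{\ii/2}(a'')\bigr)\iota_2\bigl(S\tau_{\ii/2}(a')\bigr)=\iota_1\bigl(R(a'')\bigr)\iota_2\bigl(R(a')\bigr).\qedhere
\]
\end{proof}

\begin{remark}
Every bicharacter of a cyclic group is symmetric. So Theorem \ref{thm-R} applies to all braided compact quantum groups over $(\TT,\zeta^{mn})$ and to the anyonic ones of \cite{ABRR}. For $\SU_q(2)$ the Haar measure and the antipode are those of \cite{KS} by uniqueness. So is $\tau$, as it is determined by the modular group through \eqref{eq-tau2}. The choice $\vartheta(m)=\zeta^{m^2/2}$ thus recovers the decomposition of \cite[Section 3.7]{KS}.
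\end{remark}

The reduced \cst-algebra of an ordinary compact quantum group is always isomorphic to its opposite. The next result shows that for non-symmetric $\beta$ no choice of residual mapping can make Theorem \ref{thm-R} true in general.

\begin{theorem}\label{thm-noR}
Let $\Gamma=(\ZZ/3)^2$ and $\beta(m,n)=\mathrm{e}^{2\pi\ii(m_1n_2-m_2n_1)/3}$. There is a braided compact quantum group $(A,\Delta_A)$ over $(T,\beta)$ with faithful Haar measure such that $A$ is not isomorphic to $A^\op$. In particular no $*$-anti-automorphism of $\cA$ preserves $\bh$.
\end{theorem}

The proof is given in Appendix \ref{app-noR}.

\subsection{The braided flip}

Let $\sX$ and $\sY$ be unital $T$-\cst-algebras and let $\beta$ be any bicharacter. The braided flip is the linear map
\[
\chi^\boxtimes\colon\sX\boxtimes_{\mathrm{alg}}\sY\ni\iota_1(a)\iota_2(b)\longmapsto\iota_2(a)\iota_1(b)\in\sY\boxtimes_{\mathrm{alg}}\sX.
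\]
Its norms are understood to take values in $[0,\infty]$. They are governed by the symmetric bicharacter
\[
\mu(m,n)=\beta(m,n)\beta(n,m).
\]
For $E,F\subseteq\Gamma$ let $\|\mu\|_{E,F}$ be the norm of Schur multiplication by $[\mu(m,n)]_{n\in F,\,m\in E}$ for the operator norm. For a subgroup $\Lambda\subseteq\Gamma$ let $N(\Lambda)$ be the index in $\Lambda$ of $\{m\in\Lambda\,|\,\mu(m,n)=1\text{ for all }n\in\Lambda\}$.

\begin{definition}
For $m\in\Gamma$ let $\cI_m$ be the closed span of $\sX_m^*\sX_m$, which is an ideal of $\sX_0$. A finite set $E\subseteq\Gamma$ is \emph{$\sX$-admissible} if $\bigcap_{m\in E}\cI_m\neq\{0\}$.
\end{definition}

\begin{theorem}\label{thm-flip}
We have
\[
\|\chi^\boxtimes\|_\cb=\sup\bigl\{\|\mu\|_{E,F}\,\big|\,E\text{ is $\sX$-admissible},\ F\text{ is $\sY$-admissible}\bigr\}\le\sqrt{N(\Gamma)}.
\]
\end{theorem}

\begin{corollary}\label{cor-SU}
Let $\sX=\sY=\C(\SU_q(2))$ with $0<|q|<1$, and let $\zeta=q/\overline{q}$. Then
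\[
\|\chi^\boxtimes\|=\|\chi^\boxtimes\|_\cb=\sqrt{\ord(\zeta^2)}.
\]
In particular the braided flip is bounded if and only if $\zeta$ is a root of unity.
\end{corollary}

In \cite{KS} the flip is defined on the span of $\iota_1(\cA)\iota_2(\cA)$. This gives the same norms, since $\cA_m$ is dense in $A_m$.

\begin{corollary}\label{cor-domain}\leavevmode
\begin{enumerate}
\item Let $(A,\Delta_A)$ be braided over $(T,\beta)$ and suppose that $\cA$ has no zero divisors. Then $\Lambda=\{m\,|\,A_m\neq\{0\}\}$ is a subgroup of $\Gamma$, and the flip on $A\boxtimes A$ has c.b.~norm $\sqrt{N(\Lambda)}$.
\item Let $T=\TT$ and $\beta(m,n)=\zeta^{mn}$. Suppose that $\sX$ contains a non-nilpotent homogeneous element of non-zero degree. Then the flip on $\sX\boxtimes\sX$ is completely bounded if and only if $\zeta$ is a root of unity.
\end{enumerate}
\end{corollary}

These three statements are proved in Appendix \ref{app-flip}.

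\appendix
\section{Appendices}

\subsection{A braided quantum group without a unitary antipode}\label{app-noR}

Let $\Gamma$ and $\beta$ be as in Theorem \ref{thm-noR}. Choose unitaries $w_1,w_2\in\Mat_3$ of order three with $w_1w_2=\mathrm{e}^{2\pi\ii/3}w_2w_1$, and put $W_m=w_1^{m_1}w_2^{m_2}$. These matrices form a basis of $\Mat_3$, and $W_mW_n=\beta(m,n)W_nW_m$. For a $T$-\cst-algebra $\sX$ let
\[
\sX^W=\bigoplus_{m\in\Gamma}W_m\tens\sX_m\subseteq\Mat_3\tens\sX.
\]
This is a $T$-\cst-algebra in which the $m$-th summand has degree $m$.

\begin{lemma}\label{lem-twist}
Let $T$ act by automorphisms on a compact group $K$. Then $A=\C(K)^W$ is a braided compact quantum group over $(T,\beta)$ with faithful Haar measure.
\end{lemma}

\begin{proof}
The assignments $\iota_1(W_m\tens f)\mapsto W_m\tens f\tens\I$ and $\iota_2(W_n\tens f)\mapsto W_n\tens\I\tens f$ respect the commutation relations. They embed $A\boxtimes_{\mathrm{alg}}A$ densely in $\C(K\times K)^W$. By Lemma \ref{lem-norm} we get $A\boxtimes A=\C(K\times K)^W$, and likewise for three factors.

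Let $\Delta_A$ be the restriction of $\id\tens\Delta_K$. It is equivariant and coassociative. The space $\Delta_A(A)\iota_2(A)$ is spanned by the elements $W_{m+n}\tens\Delta_K(f)(\I\tens f')$ with $f\in\C(K)_m$ and $f'\in\C(K)_n$. It is dense because $\Delta_K(\C(K))(\I\tens\C(K))$ spans a dense subspace of $\C(K\times K)$. The same argument applies to $\iota_1$.

Let $\omega$ be the tensor product of the normalized trace and the Haar integral of $K$. This state is faithful and $T$-invariant, and $\id\boxtimes\omega$ is integration over the second copy of $K$. Hence $\omega$ is left invariant, and it is the Haar measure by Proposition \ref{prop-Haar}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-noR}]
The group $T\simeq(\ZZ/3)^2$ has four subgroups $L_1,\dotsc,L_4$ of order three. For $j=1,2,3$ put $K_j=(\SU(2)^j)^3$, and let $T$ act on $K_j$ through $T/L_j\simeq\ZZ/3$ by cyclic permutation of the three factors. Let $K=K_1\times K_2\times K_3$ and $A=\C(K)^W$. By Lemma \ref{lem-twist} it remains to show that $A\not\simeq A^\op$.

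Let $K^\circ\subseteq K$ be the set of points with trivial stabilizer, and put $Z=K^\circ/T$. A non-trivial element of $T$ lies in only one $L_j$. So its fixed point set is a closed submanifold of codimension at least $6+12=18$. By transversality $K^\circ$ is connected and simply connected, so $\pi_1(Z)=T$. For the same reason there are isomorphisms of $T$-modules
\[
H_3(K^\circ;\QQ)\simeq H_3(K;\QQ)\simeq\bigoplus_{j=1}^3\QQ[T/L_j]^{\oplus j}.
\]
Taking invariants, we see that the third Betti numbers of the covering spaces $K^\circ/L_1,\dotsc,K^\circ/L_4$ of $Z$ are $8$, $10$, $12$ and $6$. A homeomorphism $\Phi$ of $Z$ lifts to a homeomorphism $K^\circ/L_j\to K^\circ/\Phi_*(L_j)$. As the four numbers are distinct, $\Phi_*$ preserves every $L_j$. Therefore
\begin{equation}\label{eq-pm}
\Phi_*=\pm\id\quad\text{for every homeomorphism $\Phi$ of $Z$}.
\end{equation}

Let $T$ act on $\Mat_3$ so that $W_m$ has degree $m$. Each $t\in T$ acts as $\Ad(u_t)$, where $u_t$ is one of the matrices $W_n$. The commutator $\kappa(s,t)=u_su_tu_s^*u_t^*$ is a non-trivial bicharacter of $T$ with values in the cube roots of unity. The algebra $A$ consists of the continuous equivariant maps $K\to\Mat_3$. Its fibre over the orbit of $x\in K$ is the algebra of matrices fixed by the stabilizer of $x$. This is $\Mat_3$ if $x\in K^\circ$, and it is commutative otherwise. Hence the intersection of the kernels of all characters of $A$ is the algebra of $\C_0$-sections of the flat bundle $\cE=(K^\circ\times\Mat_3)/T$ over $Z$.

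Suppose that $A\simeq A^\op$. Then this ideal is also isomorphic to its opposite. An isomorphism of section algebras of $\Mat_3$-bundles comes from a homeomorphism of the bases and an isomorphism of the bundles (\cite{Fell}). So $\Phi^*\cE\simeq\cE^\op$ for some homeomorphism $\Phi$ of $Z$. Transposition identifies $\cE^\op$ with the flat bundle with holonomy $t\mapsto\Ad(\overline{u_t})$.

A $\Mat_3$-bundle over the oriented torus $\TT^2$ has a topological invariant in $H^2(\TT^2;\ZZ/3)\simeq\ZZ/3$, the obstruction to lifting its structure group to $\SU(3)$. For a flat bundle with holonomies $\Ad(u)$ and $\Ad(u')$ this invariant is the commutator $uu'u^*u'^*$. Since $\pi_1(Z)$ is abelian, for any $s,t\in T$ there is a map $\TT^2\to Z$ sending the two generating loops to $s$ and $t$. Pulling back $\Phi^*\cE\simeq\cE^\op$ along it gives
\[
\kappa(\Phi_*s,\Phi_*t)=\overline{\kappa(s,t)}.
\]
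By \eqref{eq-pm} the left-hand side equals $\kappa(s,t)$. So $\kappa$ is real, which is a contradiction.

Finally, a $*$-anti-automorphism of $\cA$ preserving $\bh$ would extend to $A_{\mathrm r}=A$.
\end{proof}

\subsection{The norm of the braided flip}\label{app-flip}

We use the classical description of Schur multipliers (\cite[Theorem 5.1]{Pi}). For arbitrary sets $E,F$, the number $\|\mu\|_{E,F}$ is the infimum of $\sup_m\|\xi_m\|\sup_n\|\eta_n\|$ over all factorizations $\mu(m,n)=\langle\eta_n\,|\,\xi_m\rangle$ in a Hilbert space. It is also the supremum of the corresponding numbers over finite subsets of $E$ and $F$.

\begin{lemma}\label{lem-Schur}
For every subgroup $\Lambda\subseteq\Gamma$ we have $\|\mu\|_{\Lambda,\Lambda}=\sqrt{N(\Lambda)}$.
\end{lemma}

\begin{proof}
If $N=N(\Lambda)$ is finite, then $\mu$ descends to a quotient $\Lambda'$ of $\Lambda$ of order $N$. In $\ell^2(\Lambda')$ let $\xi_m$ be the basis vector of the class of $m$, and let $\eta_n=\overline{\mu(\cdot,n)}$. This gives the upper bound.

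For the lower bound take a finite $r\le N(\Lambda)$. Choose $E\subseteq\Lambda$ with $r$ elements such that the characters $\mu(m,\cdot)$ of $\Lambda$, for $m\in E$, are distinct. Let $F$ run through a F{\o}lner net of $\Lambda$, and let $c=[\overline{\mu(m,n)}]_{n\in F,\,m\in E}$. The averages over $F$ of a non-trivial character tend to zero. Hence $|F|^{-1}c^*c\to\I$, and so $\|c\|=\sqrt{|F|}\,(1+o(1))$. The Schur product of $\mu$ and $c$ has all entries equal to $1$, so its norm is $\sqrt{r|F|}$. Thus $\|\mu\|_{\Lambda,\Lambda}\ge\sqrt r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-flip}]
Denote the supremum in the statement by $C$. Lemma \ref{lem-Schur} gives $C\le\sqrt{N(\Gamma)}$.

\emph{The upper bound.} Let $\ph$ and $\psi$ be pure states of $\sX_0$ and $\sY_0$. Extend them to $T$-invariant states of $\sX$ and $\sY$, with GNS spaces $\sH=\bigoplus_k\sH_k$ and $\sK=\bigoplus_l\sK_l$ graded by $\Gamma$. Put
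\[
E_\ph=\{k\,|\,\sH_k\ne\{0\}\}=\{k\,|\,\ph(\cI_k)\neq\{0\}\},
\]
and define $F_\psi$ in the same way. The representation of $\sX_0$ on $\sH_0$ is irreducible, so its kernel is a prime ideal. This kernel contains no $\cI_k$ with $k\in E_\ph$, hence no finite intersection of such ideals. So every finite subset of $E_\ph$ is $\sX$-admissible. The same holds for $F_\psi$, and therefore $\|\mu\|_{E_\ph,F_\psi}\le C$.

Let $D_m$ and $D'_m$ act on $\sK_l$ as the scalars $\beta(m,l)$ and $\overline{\beta(l,m)}$. For $a\in\sX_m$ and $b\in\sY_n$ put
\[
\Pi\bigl(\iota_1(a)\iota_2(b)\bigr)=a\tens D_mb,\qquad\Pi'\bigl(\iota_2(a)\iota_1(b)\bigr)=a\tens D'_mb.
\]
These formulas define $*$-representations of $\sX\boxtimes_{\mathrm{alg}}\sY$ and $\sY\boxtimes_{\mathrm{alg}}\sX$ on $\sH\tens\sK$. The tensor product of the GNS vectors is cyclic for both. It gives the states $(\ph\tens\psi)\sE_0$ and $(\psi\tens\ph)\sE_0$, so $\Pi$ and $\Pi'$ extend to the GNS representations of these states. Products of pure states separate the points of a minimal tensor product, and $\sE_0$ is faithful. Hence the direct sum of the representations $\Pi'$ over all $\ph,\psi$ is faithful on $\sY\boxtimes\sX$.

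For $x=\iota_1(a)\iota_2(b)$, both $\Pi(x)$ and $\Pi'(\chi^\boxtimes(x))$ map $\sH_k\tens\sK_l$ to $\sH_{k'}\tens\sK_{l'}$, where $k'=k+m$ and $l'=l+n$. On this block the second operator equals the first one multiplied by
\[
\overline{\beta(l',m)}\,\overline{\beta(m,l')}=\overline{\mu(k',l')}\,\mu(k,l').
\]
Take a factorization $\mu(k,l')=\langle\eta_{l'}\,|\,\xi_k\rangle$ on $E_\ph\times F_\psi$ with bounded families $\xi,\eta$. For $v\in\sH_k\tens\sK_l$ put
\[
V_1v=v\tens\xi_k,\qquad V_2v=\mu(k,l)\,v\tens\eta_l.
\]
Then $\Pi'(\chi^\boxtimes(x))=V_2^*(\Pi(x)\tens\I)V_1$ for all $x\in\sX\boxtimes_{\mathrm{alg}}\sY$, with $\|V_1\|\le\sup\|\xi_k\|$ and $\|V_2\|\le\sup\|\eta_l\|$. It follows that $\|\Pi'\circ\chi^\boxtimes\|_\cb\le C$ for all $\ph,\psi$, and so $\|\chi^\boxtimes\|_\cb\le C$.

\emph{The lower bound.} Let $E$ be $\sX$-admissible, let $F$ be $\sY$-admissible, and fix $\eps>0$. Choose a state $\ph$ of $\sX_0$ whose restriction to $\bigcap_{m\in E}\cI_m$ has norm one. The ideal $\cI_m$ has an approximate unit of contractions which are finite sums $\sum_ix_i^*x_i$ with $x_i\in\sX_m$. Indeed, if $y$ is such a sum and $t>0$, then so is $y(t+y)^{-1}$. Hence for $m\in E$ there is a column $a_m$ with entries in $\sX_m$ such that $\|a_m\|\le1$ and $\ph(a_m^*a_m)>1-\eps$. Padding the columns with zeros, we may assume that they have the same length and that $a_m^*a_k=0$ for $m\neq k$. The matrix $\mathbf{a}$ with columns $a_m$ is then a contraction. Choose $\psi$ and $\mathbf{b}=(b_n)_{n\in F}$ in the same way for $\sY$.

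For a scalar $F\times E$ matrix $c$ consider the matrix $x=\iota_2(\mathbf{b})\,c\,\iota_1(\mathbf{a})^*$ over $\sX\boxtimes_{\mathrm{alg}}\sY$. It satisfies $\|x\|\le\|c\|$. For $a\in\sX_m$ and $b\in\sY_n$ we have
\[
\chi^\boxtimes\bigl(\iota_2(b)\iota_1(a^*)\bigr)=\beta(m,n)\iota_2(a^*)\iota_1(b)=\mu(m,n)\iota_1(b)\iota_2(a^*).
\]
Therefore the $F\times E$ matrix $\iota_1(\mathbf{b})^*\chi^\boxtimes(x)\iota_2(\mathbf{a})$ has entries
\[
\mu(m,n)c_{nm}\,b_n^*b_n\tens a_m^*a_m\in\sY_0\tens\sX_0.
\]
Applying the state $\psi\tens\ph$ entrywise we get
\begin{equation}\label{eq-lower}
\bigl\|\bigl[\mu(m,n)c_{nm}\,\psi(b_n^*b_n)\ph(a_m^*a_m)\bigr]\bigr\|\le\|\chi^\boxtimes(x)\|\le\|\chi^\boxtimes\|_\cb\|c\|.
\end{equation}
Letting $\eps\to0$ gives $\|\mu\|_{E,F}\le\|\chi^\boxtimes\|_\cb$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-SU}]
Here $\mu(m,n)=\zeta^{2mn}$, so $N(\ZZ)=\ord(\zeta^2)$. By Theorem \ref{thm-flip} and Lemma \ref{lem-Schur} it suffices to prove that $\|\chi^\boxtimes\|\ge\|\mu\|_{E,F}$ for all finite $E,F\subseteq\ZZ$. We do this by choosing the columns in the last proof to have length one.

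The algebra $A=\C(\SU_q(2))$ is generated by $\alpha$ of degree $0$ and a normal element $\gamma$ of degree $1$. They satisfy
\[
\alpha\alpha^*=\I-|q|^2\gamma^*\gamma,\qquad\gamma^*\gamma\,\alpha^*=|q|^2\alpha^*\gamma^*\gamma.
\]
The spectrum of $\gamma^*\gamma$ is $\{0\}\cup\{|q|^{2k}\,|\,k\ge0\}$ (\cite[Appendix A.3]{KS}). Let $p\in A_0$ be its spectral projection at the isolated point $1$. Then $p\ne0$ and $\gamma p$ is a unitary of $pAp$. Enumerate $E=\{m_1,\dotsc,m_r\}$ and put
\[
a_{m_j}=\prod_{i=1}^j\bigl(1-|q|^{2i}\bigr)^{-1/2}\,(\alpha^*)^j(\gamma p)^{m_j}\in A_{m_j},
\]
where the power of $\gamma p$ is taken in $pAp$. Since $\alpha^j(\alpha^*)^j=\prod_{i=1}^j(\I-|q|^{2i}\gamma^*\gamma)$, we have $a_{m_j}^*a_{m_j}=p$. Since $\gamma^*\gamma\,a_{m_j}=|q|^{2j}a_{m_j}$, we have $a_{m_j}^*a_{m_k}=0$ for $j\neq k$. Define $b_n$ for $n\in F$ in the same way, and let $\ph=\psi$ be a state with $\ph(p)=1$.

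Now $x$ is a single element of $A\boxtimes_{\mathrm{alg}}A$. So \eqref{eq-lower} holds with $\|\chi^\boxtimes\|$ in place of $\|\chi^\boxtimes\|_\cb$, which is the required estimate.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-domain}]
(1) As $\cA_m$ is dense in $A_m$, we can choose $0\neq a_m\in\cA_m$ for each $m\in\Lambda$. Taking products and adjoints shows that $\Lambda$ is a subgroup. For finite $E\subseteq\Lambda$, the product of the elements $a_m^*a_m$ with $m\in E$ is non-zero and lies in $\bigcap_{m\in E}\cI_m$. So the admissible sets are exactly the finite subsets of $\Lambda$, and Lemma \ref{lem-Schur} applies.

(2) If $\zeta$ is a root of unity then $N(\ZZ)$ is finite. Otherwise let $a$ be non-nilpotent of degree $k\neq0$. For $0\le j\le r$ we have
\[
0\neq(a^r)^*a^r=(a^j)^*\bigl((a^{r-j})^*a^r\bigr)\in\cI_{jk},
\]
so $\{0,k,\dotsc,rk\}$ is admissible. Translating $E$ or $F$ multiplies the rows and columns of $\mu$ by unimodular scalars, and so does not change $\|\mu\|_{E,F}$. Hence $\|\chi^\boxtimes\|_\cb\ge\|\mu\|_{k\ZZ,k\ZZ}=\sqrt{N(k\ZZ)}=\infty$.
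\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} N.~Andruskiewitsch, H.-J.~Schneider, Hopf algebras of order $p^2$ and braided Hopf algebras of order $p$, \emph{J.~Algebra} \textbf{199} (1998), 430--454.

\bibitem{ABRR} Anshu, S.~Bhattacharjee, A.~Rahaman, S.~Roy, Anyonic quantum symmetries of finite spaces, arXiv:2207.08153.

\bibitem{BJR} S.~Bhattacharjee, S.~Joardar, S.~Roy, Braided quantum symmetries of graph \cst-algebras, arXiv:2201.09885.

\bibitem{Dr} V.G.~Drinfeld, Quasi-Hopf algebras, \emph{Leningrad Math.~J.} \textbf{1} (1990), 1419--1457.

\bibitem{Fell} J.M.G.~Fell, The structure of algebras of operator fields, \emph{Acta Math.} \textbf{106} (1961), 233--280.

\bibitem{HN} E.~Habbestad, S.~Neshveyev, Cocycle twisting of semidirect products and transmutation, arXiv:2304.00494.

\bibitem{HS} I.~Heckenberger, H.-J.~Schneider, \emph{Hopf algebras and root systems}, Mathematical Surveys and Monographs 247, AMS, 2020.

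\bibitem{KMRW} P.~Kasprzak, R.~Meyer, S.~Roy, S.L.~Woronowicz, Braided quantum $\SU(2)$ groups, \emph{J.~Noncommut.~Geom.} \textbf{10} (2016), 1611--1625; arXiv:1411.3218.

\bibitem{KaS} P.~Kasprzak, P.M.~So{\l}tan, Quantum groups with projection on von Neumann algebra level, arXiv:1410.1405.

\bibitem{Kr} J.~Krajczok, Actions of quantum groups: the standard implementation and relatively invariant weights, arXiv:2611.21776.

\bibitem{KS} J.~Krajczok, P.M.~So{\l}tan, Braided quantum $\SU(2)$ group -- a case study, arXiv:2604.14937.

\bibitem{MR} R.~Meyer, S.~Roy, Braided free orthogonal quantum groups, arXiv:1910.13129.

\bibitem{MRW1} R.~Meyer, S.~Roy, S.L.~Woronowicz, Quantum group-twisted tensor products of \cst-algebras, arXiv:1305.0635.

\bibitem{MRW2} R.~Meyer, S.~Roy, S.L.~Woronowicz, Quantum group-twisted tensor products of \cst-algebras II, arXiv:1501.04432.

\bibitem{NT} S.~Neshveyev, L.~Tuset, \emph{Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es 20, SMF, 2013.

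\bibitem{Ph} N.C.~Phillips, Continuous-trace \cst-algebras not isomorphic to their opposite algebras, \emph{Internat.~J.~Math.} \textbf{12} (2001), 263--275.

\bibitem{Pi} G.~Pisier, \emph{Similarity problems and completely bounded maps}, 2nd ed., Lecture Notes in Mathematics 1618, Springer, 2001.

\bibitem{Rad} D.E.~Radford, The structure of Hopf algebras with a projection, \emph{J.~Algebra} \textbf{92} (1985), 322--347.

\end{thebibliography}

\end{document}
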